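\documentclass[10pt]{article}
\usepackage[a4paper, total={6.7in, 9.2in}]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{observation}{Observation}

\newcounter{step}
\newenvironment{step}[1]{\refstepcounter{step}\par\medskip\noindent
  \textbf{Step~\thestep: #1}\par\nopagebreak\noindent\ignorespaces}{\par\medskip}

\title{A Short Deterministic Algorithm for the Directed\\
Single Source Replacement Paths Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Single Source Replacement Paths (SSRP) problem asks for the distances from a source $s$ to
all vertices of a graph, under the failure of each edge of a shortest paths tree rooted at $s$.
Chechik and Magen proved that for unweighted directed graphs it has a randomized combinatorial
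algorithm running in $\tilde{O}(m\sqrt{n}+n^2)$ time.\footnote{Here $n$ and $m$ are the numbers
of vertices and edges, and $\tilde{O}$ hides factors polylogarithmic in $n$.}
Harada and Izumi recently gave a much simpler proof, based on random sampling at logarithmically
many scales.

We give a proof with no sampling and no scales. The algorithm runs BFS from at most $\sqrt{n}$
vertices, and then Dijkstra's algorithm once per failure in a graph that is sparse on average.
The analysis is one induction and one count. The result is also slightly stronger: the algorithm
is deterministic and takes $O(m\sqrt{n}+n^2)$ time, with no logarithmic factors.
\end{abstract}

\section{Introduction}

The replacement paths (RP) problem asks how the distance between two vertices $s$ and $t$ changes
when one edge of a shortest path between them fails. Besides describing backup routes in a
network, it is the main subroutine for finding the $k$ shortest simple paths. For unweighted
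directed graphs, Roditty and Zwick \cite{RZ12} solved it in $\tilde{O}(m\sqrt{n})$ time by a
randomized \emph{combinatorial} algorithm, that is, one without fast matrix multiplication.
Vassilevska Williams and Williams \cite{WW18} showed that a combinatorial algorithm cannot be
polynomially faster, unless Boolean matrix multiplication has a truly subcubic combinatorial
algorithm.

This paper is about the version in which every vertex is a destination. The input of the single
source replacement paths (SSRP) problem is a graph $G=(V,E)$ together with a shortest paths tree
$K$ rooted at $s$. The output is the distance $d(s,v,G-e)$ for all $v\in V$ and $e\in E(K)$, a
table with up to $n(n-1)$ entries.

Grandoni and Vassilevska Williams \cite{GW12} used fast matrix multiplication to solve SSRP in
subcubic time for small integer weights. In the combinatorial setting, Chechik and Cohen
\cite{CC19} obtained $\tilde{O}(m\sqrt{n}+n^2)$ time for unweighted undirected graphs. Chechik
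and Magen \cite[Theorem~1.1]{CM20} then obtained the same bound for unweighted directed graphs, by
a Monte Carlo algorithm with one-sided error. Their algorithm recurses on a separator of the tree,
passes families of weight functions down the recursion, and calls the algorithm of \cite{RZ12}.
Bil\`o et al.\ \cite{BCCFS22} derandomized it at a polylogarithmic cost.

The simplest proof of this bound that we know of is due to Harada and Izumi \cite{HI26}, who build
on Gupta, Jain and Modi \cite{GJM20} and also handle several sources. They form an auxiliary graph
with a vertex for each pair of a destination and a failure, and run Dijkstra's algorithm on it.
A destination near the failure is reached through its incoming edges. The other pairs are split
into $\Theta(\log n)$ classes by the distance from the failure to the destination. Each class has
its own random set of pivots, and a destination is reached from the pivots of that set that are
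close to it. Sampling at many scales is how both \cite{CM20} and \cite{HI26} avoid an $n^{2.5}$
term.

Later, Harada and Terao \cite{HT26} replaced the random pivots of \cite{RZ12} by the BFS layers
whose indices lie in one residue class. This solves RP deterministically in $O(m\sqrt{n})$ time.
For SSRP they quote the randomized bound of \cite{HI26}.

\medskip
We prove the following.

\begin{theorem}\label{thm:main}
SSRP on unweighted directed graphs can be solved by a deterministic combinatorial algorithm in
$O(m\sqrt{n}+n^2)$ time.
\end{theorem}

Since the output is always exact, this contains the theorem of Chechik and Magen, including its
error guarantee. The proof assumes nothing beyond BFS and Dijkstra's algorithm.

Several ingredients are borrowed. The division into near and far destinations, and the use of
Dijkstra's algorithm to resolve the two kinds together, follow \cite{GJM20,HI26}. The set of
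pivots is that of \cite{HT26}, and its choice resembles Baker's shifting technique \cite{Baker94}.
Recomputing distances only in the subtree under a failure goes back at least to Demetrescu et
al.\ \cite{DTCR08}.

The new idea is to select the pivots by the position of the \emph{failure} alone. All far
destinations of a failure are reached from one layer, the first layer of pivots that follows it,
along paths that never return to that layer. Such paths avoid the failure by definition. Moreover,
a pivot is now joined to a given destination for only $\lceil\sqrt{n}\rceil$ failures, so one set
of pivots suffices. Compared with \cite{HI26}, this removes the hierarchy of pivot sets, the
classes of far pairs, the concentration bound, the hitting argument with its union bound, and the
argument that short paths from pivots miss the failure. In their place we need the pigeonhole
principle and the fact that a path cannot skip a BFS layer. Our pivots depend on the source, so we
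do not recover the bound of \cite{HI26} for several sources.

\subsection{Rational Weights}
Chechik and Magen point out that their algorithm also handles rational weights in $[1,C]$ for a
constant $C$. So does ours, once the layers are made thicker; see Section~\ref{sec:weights}.
This extension is not used in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

We write $d(u,v,H)$ for the distance from $u$ to $v$ in a graph $H$, and $H-e$ for $H$ without the
edge $e$. For a path $R$, we write $d(R)$ for its length and $R[u,v]$ for its subpath from $u$ to
$v$. For a vertex that is unreachable from $s$, every answer is $\infty$. We delete such vertices
and assume that $K$ spans $G$.

Let $\ell(v)=d(s,v,G)$. \emph{Layer $j$} is the set of vertices $v$ with $\ell(v)=j$. The triangle
inequality gives the following.

\begin{observation}\label{obs:layers}
Every edge $(u,v)$ of $G$ satisfies $\ell(v)\le \ell(u)+1$.
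\end{observation}

For an integer $j$, let $G_j$ be the graph on $V$ with the edges $\{(u,v)\in E:\ell(v)>j\}$.
A vertex $v$ is \emph{affected} by an edge $e\in E(K)$ if the path from $s$ to $v$ in $K$
contains $e$.

The next lemma is Dial's implementation of Dijkstra's algorithm. It only saves a logarithmic
factor; for the bound of \cite{CM20}, a binary heap would do.

\begin{lemma}[Dial \cite{Dial69}]\label{lemma:dial}
Let $H$ be a directed graph on $n$ vertices whose weights are positive integers or $\infty$. If
all finite distances from $s$ are less than $n$, they can be computed in $O(n+|E(H)|)$ time.
\end{lemma}
\begin{proof}
Run Dijkstra's algorithm with one list for each tentative distance $0,\dots,n-1$, and scan the
lists in increasing order. Larger tentative distances are discarded, since none of them is a
finite true distance. A vertex is settled when it is first scanned, and each edge causes at most
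one insertion.
\end{proof}

\section{Overview}

Running BFS in $G-e$ for every $e\in E(K)$ takes $O(mn)$ time. We instead replace $G-e$ by a
weighted graph $H_e$ that has the same vertices and the same distances from $s$. The vertices of
every $L$-th layer, where $L=\lceil\sqrt{n}\rceil$, serve as pivots. Let $j_e$ be the first pivot
layer that follows the failure $e$. The edges of $H_e$ entering a destination $v$ are chosen
according to three cases.

\paragraph{First case: $v$ is not affected.}
The tree path to $v$ survives, so it is enough to keep the tree.

\paragraph{Second case: $v$ is affected and $\ell(v)\le j_e$.}
We keep all surviving edges that enter $v$. This is affordable because only the last $L$ edges of
the tree path to $v$ can put $v$ in this case.

\paragraph{Third case: $v$ is affected and $\ell(v)>j_e$.}
Every path to $v$ crosses layer $j_e$, and after its last visit to this layer it runs inside
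$G_{j_e}$. That graph does not contain $e$. So we join each pivot of layer $j_e$ to $v$ by a
shortcut, whose weight is a precomputed distance in $G_{j_e}$. A given shortcut is needed only for
the $L$ edges of the tree path to $v$ that come just before the layer of its pivot.

\medskip
Thus each of the $m$ edges and each of the at most $n^2/L$ shortcuts is used at most $L$ times,
which accounts for the running time.

\section{An \texorpdfstring{$O(m\sqrt{n}+n^2)$}{O(m sqrt(n) + n\^{}2)} Time Algorithm for
Directed SSRP}\label{sec:algorithm}

\begin{step}{Choosing the Pivots ($B$)}\label{step:pivots}
Let $L=\lceil\sqrt{n}\rceil$. Partition $V$ into $L$ classes, some possibly empty, by the value
of $\ell(v) \bmod L$. Let $B=\{v:\ell(v)\equiv r \pmod L\}$ be a smallest class. Then
$|B|\le n/L$.
\end{step}

\begin{step}{Computing the Shortcuts ($\delta$)}\label{step:shortcuts}
For each $b\in B$, run BFS from $b$ in $G_{\ell(b)}$. This gives
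$\delta(b,v)=d(b,v,G_{\ell(b)})$, possibly $\infty$, for all $v\in V$.
\end{step}

\begin{step}{Computing the Results}\label{step:results}
For each edge $e=(p,x)$ of $K$, let $j_e$ be the integer with $j_e\equiv r\pmod L$ and
\begin{equation}\label{eq:je}
\ell(x)\le j_e<\ell(x)+L .
\end{equation}
Call a vertex $v$ affected by $e$ \emph{near} if $\ell(v)\le j_e$, and \emph{far} otherwise.
Build the graph $H_e$ on $V$ with the following edges (parallel edges are allowed):
\begin{itemize}
\item[(a)] the edges of $K-e$, with their weights in $G$;
\item[(b)] for each near vertex $v$, the edges of $G-e$ that enter $v$, with their weights in $G$;
\item[(c)] for each far vertex $v$ and each $b$ in layer $j_e$, a \emph{shortcut} $(b,v)$ of
weight $\delta(b,v)$.
\end{itemize}
Layer $j_e$ is contained in $B$, so the weights in (c) are known. Run Dijkstra's algorithm from
$s$ in $H_e$, and for every $v\in V$ output $d(s,v,H_e)$ as the value of $d(s,v,G-e)$.
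\end{step}

\section{Proof of Correctness}\label{sec:correctness}

Fix an edge $e=(p,x)$ of $K$ and write $D(v)=d(s,v,G-e)$. In the terminology of \cite{CM20}, the
output is \emph{complete} if it is never below $D(v)$ and \emph{sound} if it is never above $D(v)$.

\subsubsection*{Proof of Completeness}

\begin{claim}\label{claim:complete}
$d(s,v,H_e)\ge D(v)$ for every $v\in V$.
\end{claim}
\begin{proof}
Edges of types (a) and (b) belong to $G-e$. A shortcut $(b,v)$ of finite weight stands for a path
of that length from $b$ to $v$ in $G_{j_e}$. Since $e$ enters $x$ and $\ell(x)\le j_e$, the graph
$G_{j_e}$ does not contain $e$. Hence every path of finite length in $H_e$ expands to a walk in
$G-e$ with the same endpoints and the same length.
\end{proof}

\subsubsection*{Proof of Soundness}

\begin{claim}\label{claim:sound}
$d(s,v,H_e)\le D(v)$ for every $v\in V$.
\end{claim}
\begin{proof}
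We may assume that $D(v)$ is finite, and we use induction on $D(v)$. If $v$ is not affected, then
its tree path lies in $H_e$, so $d(s,v,H_e)\le d(s,v,G)\le D(v)$. This covers the base case $v=s$.

Now let $v$ be affected, and let $R$ be a shortest path from $s$ to $v$ in $G-e$. We find a vertex
$u\ne v$ of $R$ such that $H_e$ has an edge $(u,v)$ of weight at most $d(R[u,v])$.

If $v$ is near, let $u$ be the vertex before $v$ on $R$. The last edge of $R$ is in $H_e$ by (b).

If $v$ is far, let $u$ be the last vertex of $R$ with $\ell(u)\le j_e$. It exists and differs from
$v$, because $\ell(s)=0\le j_e<\ell(v)$. All later vertices of $R$ lie in layers greater than
$j_e$. Therefore $\ell(u)=j_e$ by Observation~\ref{obs:layers}, and $R[u,v]$ is a path in
$G_{j_e}$. By (c), $H_e$ has the shortcut $(u,v)$, and its weight is $\delta(u,v)\le d(R[u,v])$.

In both cases $D(u)=d(R[s,u])<D(v)$, so the induction hypothesis gives
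\[
d(s,v,H_e)\le d(s,u,H_e)+d(R[u,v])\le d(R[s,u])+d(R[u,v])=D(v). \qedhere
\]
\end{proof}

\section{Running Time Analysis}\label{sec:time}

\begin{claim}\label{claim:size}
$\sum_{e\in E(K)}|E(H_e)|\le Lm+2n^2$.
\end{claim}
\begin{proof}
Type (a) contributes fewer than $n^2$ edges in total. For the other types, fix a vertex $v$ and an
integer $i$. The vertices on the tree path to $v$ lie in distinct layers. Hence at most $L$ edges
$e=(p,x)$ that affect $v$ satisfy
\begin{equation}\label{eq:window}
\ell(x)\le i<\ell(x)+L .
\end{equation}
If an edge $(u,v)$ of $G$ is added to $H_e$ by (b), then $e$ affects $v$ and
$\ell(x)\le\ell(v)\le j_e$. By \eqref{eq:je}, condition \eqref{eq:window} holds with $i=\ell(v)$.
If a shortcut $(b,v)$ is added to $H_e$ by (c), then $e$ affects $v$ and $\ell(b)=j_e$. By
\eqref{eq:je}, condition \eqref{eq:window} holds with $i=\ell(b)$.

So each of the $m$ edges and each of the $|B|n$ possible shortcuts is added at most $L$ times.
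Together they contribute at most $Lm+L|B|n\le Lm+n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claims~\ref{claim:complete} and~\ref{claim:sound}, the distances from $s$ in $H_e$ equal those
in $G-e$. So the output is correct. It also follows that the finite distances from $s$ in $H_e$
are less than $n$, so Lemma~\ref{lemma:dial} applies to $H_e$.

Step~\ref{step:pivots} takes $O(m+n)$ time. Within this time we also list the vertices of each
layer and the edges entering each vertex. Step~\ref{step:shortcuts} consists of at most $\sqrt{n}$
runs of BFS and takes $O((m+n)\sqrt{n})$ time. In Step~\ref{step:results}, the vertices affected
by $e=(p,x)$ are found by traversing the subtree of $x$. Building $H_e$ from the lists and applying
Lemma~\ref{lemma:dial} then takes $O(n+|E(H_e)|)$ time. By Claim~\ref{claim:size}, the sum over
all $e\in E(K)$ is $O(m\sqrt{n}+n^2)$.
\end{proof}

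\section{SSRP With Rational Weights}\label{sec:weights}

In this section we assume that path lengths can be added and compared in constant time.

\begin{theorem}
For every fixed integer $C\ge 1$, SSRP on directed graphs with weights in $[1,C]$ can be solved
deterministically in $O((m\sqrt{n}+n^2)\log n)$ time.
\end{theorem}
\begin{proof}
Redefine $\ell(v)=\lfloor d(s,v,G)/C\rfloor$, and run the algorithm of
Section~\ref{sec:algorithm} with every search done by Dijkstra's algorithm with a binary heap.
Observation~\ref{obs:layers} still holds, since weights are at most $C$. Thus
Claims~\ref{claim:complete} and~\ref{claim:sound} hold with the same proofs, the induction being
over the finitely many values of $D$.

Along a tree path $\ell$ does not decrease, and it takes each value at most $C$ times, since
weights are at least $1$. So at most $CL$ edges affecting $v$ satisfy \eqref{eq:window}, and the
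bound of Claim~\ref{claim:size} grows by a factor of at most $C$. The heap costs a further factor
of $O(\log n)$.
\end{proof}

\end{document}
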